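\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{cerne}{Theorem (\v{C}erne \cite{C})}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A fixed-point proof of \v{C}erne's theorem]
{A fixed-point proof of \v{C}erne's theorem on the nonlinear
Riemann--Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}erne proved that on a bordered Riemann surface of genus $g$ with $m$
boundary components, the Riemann--Hilbert problem for a smooth family of
Jordan curves surrounding $0$ has a solution with at most $2g+m-1$ zeros.
We obtain the solution and the bound together from one application of
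Schauder's fixed point theorem. The proof does not use the case of the
disc, a gluing construction, or Gromov compactness. It needs less
smoothness, and it shows that the zeros can be taken simple and placed on
$2g+m-1$ prescribed arcs, at most one on each.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected bordered Riemann surface of genus $g$ with
$m\ge1$ real analytic boundary components. Let $\Sigma$ be its interior and
put
\[
N=2g+m-1 .
\]
We write $A^{k,\alpha}(\Sigma)$ for the functions in $C^{k,\alpha}(X)$ that
are holomorphic on $\Sigma$. Jordan curves $\gamma_z\subset\C$,
$z\in\partial\Sigma$, form a \emph{$C^r$ family} if there is a real function
$\rho\in C^r(\partial\Sigma\times\C)$ with
$\gamma_z=\{w:\rho(z,w)=0\}$ and $\rho_{\bar w}(z,w)\neq0$ for
$w\in\gamma_z$. The family \emph{surrounds $0$} if, for every $z$, the
bounded component $\Omega_z$ of $\C\setminus\gamma_z$ contains $0$.

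\begin{cerne}
Let $k\ge3$ and $0<\alpha<1$. For every $C^{k+1}$ family surrounding $0$
there is $f\in A^{k,\alpha}(\Sigma)$ with at most $N$ zeros such that
$f(z)\in\gamma_z$ for all $z\in\partial\Sigma$.
\end{cerne}

\subsection*{Previous work}
For the disc the theorem is due to \v{S}nirelman \cite{Sn} and
Forstneri\v{c} \cite{F}; see also Wegert \cite{W}. For planar domains,
Begehr and Efendiev \cite{BE} proved existence without a bound on the number
of zeros. Later work treats extremal solutions with at most $N$ zeros
(\v{C}erne and Flores \cite{CF}) and generalized analytic functions on
planar domains (Efendiev and Wendland \cite{EW}).

The simplest earlier proof of the full theorem known to me is the original
one, which has two stages. The first estimates the disc solutions of
\cite{F} in terms of their winding numbers, glues them, and corrects the
result by a Newton-type theorem from \cite{BE}. This gives a solution with
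very many zeros. The second stage studies the solutions with the fewest
zeros. It uses an Ahlfors map, rational convexity and a theorem of Duval to
make the boundary tori Lagrangian. It then applies Gromov's compactness
theorem, Koppelman's index theorem and a transversality argument.

\subsection*{What is new}
We replace both stages by one fixed-point argument, which uses none of these
results and proves more. A \emph{cut system} is a set of $N$ disjoint smooth
arcs $c_1,\dots,c_N$ that meet $\partial\Sigma$ transversally, exactly at
their end points, and cut $X$ into a disc. Cut systems exist: by the
classification of surfaces, $X$ is a disc with $N$ bands attached, and we
can take one arc across each band.

\begin{theorem}\label{main}
Let $\{\gamma_z\}$ be a $C^1$ family surrounding $0$, and let
$c_1,\dots,c_N$ be any cut system. There is $f\in C(X)$, holomorphic on
$\Sigma$, such that:
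\begin{enumerate}
\item[(i)] $f(z)\in\gamma_z$ for all $z\in\partial\Sigma$;
\item[(ii)] the zeros of $f$ are simple and lie on $c_1\cup\dots\cup c_N$,
at most one on each arc;
\item[(iii)] if the family is $C^{k+1}$ with $k\ge1$, then
$f\in A^{k,\alpha}(\Sigma)$ for all $0<\alpha<1$.
\end{enumerate}
\end{theorem}

Here is the plan. A substitution $f=\Phi_z(u)$ turns the problem into a
quasilinear Beltrami equation with boundary condition $|u|=1$. We look for
$u=\psi_t e^v$, where $\psi_t$, $t\in\R^N$, is an explicit circle-valued map.
As $t_j$ increases by $1$, a singular point of $\psi_t$ of degree one runs
along $c_j$ from boundary to boundary, and one period of $d\psi_t/\psi_t$
changes by $\pm2\pi i$. Thus $d\psi_t/\psi_t$ is linear in $t$ up to a
periodic error, which is bounded in $L^p$ for $p<2$. The linear part
supplies exactly the $N$ unknowns needed to make the linear Beltrami problem
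uniquely solvable. Schauder's theorem then gives $(t,v)$, and the singular
points of $\psi_t$ become the zeros of $f$.

Solving Beltrami equations by a Neumann series in $L^p$ and Schauder's
theorem is a classical method, going back to Bojarski and Vekua \cite{V}.
Coupet, Sukhov and Tumanov \cite{CST} used it, with the substitution
$\zeta^ne^v$, to attach pseudoholomorphic discs to tori; see also \cite{ST}.
The disc case of the isometry in Lemma~\ref{linear} appears in \cite{CST},
where it is traced to Vinogradov. Adjusting periods by moving zeros is the
idea of Jacobi inversion; compare \cite[\S3]{C}. The new step is to make the
moving zeros part of the fixed-point problem, in a topology in which they
cross the boundary continuously.

\subsection*{Quoted results}
Fix a smooth conformal metric on $X$. Besides textbook theorems, named where
they are used, we need the following four classical facts.

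\begin{enumerate}
\item[(S)] \emph{Schauder's theorem.} A continuous map of a Banach space
into a compact subset of itself has a fixed point.

\item[(W)] \emph{The Walsh--Lebesgue theorem} \cite[Ch.~II]{G}. Every
continuous real function on a Jordan curve in $\C$ is a uniform limit of
imaginary parts of holomorphic polynomials.

\item[(H)] \emph{Hodge decomposition} \cite{ISS,Sch}. For $1<p<\infty$,
every real $1$-form $\theta\in L^p(\Sigma)$ is uniquely
$\theta=da+{*\beta}$ with $a\in W^{1,p}_0(\Sigma,\R)$ and $\beta\in L^p$ a
closed real $1$-form. Both $a$ and $\beta$ depend boundedly on $\theta$.
(This is the unique solvability of the Dirichlet problem
$d{*da}=d{*\theta}$ in $W^{1,p}_0$.)

\item[(R)] \emph{Chirka's regularity theorem} \cite{Ch}. Suppose that a
holomorphic map of a half-disc into $\C^n$ is continuous up to the open
diameter and maps it into a totally real $C^{k+1}$ submanifold, $k\ge1$.
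Then the map is locally $C^{k,\alpha}$ up to the open diameter, for all
$0<\alpha<1$.
\end{enumerate}

Fact (R) is used only for (iii). The proof in \cite{C} also obtains its
final regularity from it.

\section{Three lemmas}

\subsection*{Straightening the curves}
Write $\C^*=\C\setminus\{0\}$ and $C_\varepsilon=\{|w|=\varepsilon\}$.

\begin{lemma}\label{straight}
There are $\varepsilon>0$ and a compactly supported $C^1$ function
$\varphi:X\times\C^*\to\C$ such that
\[
\Phi_z(w)=w\,e^{\varphi(z,w)}
\]
is an orientation-preserving diffeomorphism of $\C^*$ for each $z\in X$, and
$\Phi_z(C_\varepsilon)\subset\gamma_z$ for each $z\in\partial\Sigma$.
\end{lemma}

\begin{proof}
Fix $z_0\in\partial\Sigma$. By the implicit function theorem, for $z$ near
$z_0$ the Jordan curve $\gamma_z$ contains, and hence equals, a Jordan curve
$C^1$-close to $\gamma_{z_0}$. So the curves and their outer normals vary
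continuously with $z$.

Along $\gamma_{z_0}$, both $w$ and the outer normal $n(w)$ have winding
number one (Hopf's Umlaufsatz), so $n(w)/w$ has a continuous argument. By
(W) there is a polynomial $H$ with $|\Im H(w)-\arg(n(w)/w)|<\pi/2$ on
$\gamma_{z_0}$. The vector field $we^{H(w)}$ then points strictly outward
along $\gamma_z$ for all $z$ near $z_0$. Pointing outward is a convex
condition. A partition of unity on $\partial\Sigma$ therefore gives vector
fields $V_z(w)$, smooth in $(z,w)$ and holomorphic in $w$, that vanish at
$0$ and point strictly outward along $\gamma_z$. Cut them off outside a
large disc containing all the curves, and let $P_z^s$, $s\in\R$, be their
flows.

The map $P_z^{-1}$ is holomorphic on $\Omega_z$, fixes $0$, and sends
$\overline{\Omega}_z$ into $\Omega_z$. The Schwarz lemma, transferred to
$\Omega_z$ by a Riemann map, gives
\[
e^{-\Re V_z'(0)}=|(P_z^{-1})'(0)|<1,
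\qquad
\bigcap_{n\ge1}P_z^{-n}(\Omega_z)=\{0\}.
\]
By the first relation and compactness, there is $\varepsilon>0$ such that,
for all $z$, we have $C_\varepsilon\subset\Omega_z$ and $V_z$ points
strictly outward along $C_\varepsilon$. By the second, the orbit of each
$w\in C_\varepsilon$ reaches $\gamma_z$ at some time $\tau(z,w)>0$.

Since $V_z$ points outward along both $C_\varepsilon$ and $\gamma_z$, an
orbit meets each of them at most once, and transversally. Hence $\tau$ is
$C^1$, and $(z,w,s)\mapsto(z,P_z^s(w))$ is a diffeomorphism of
$\partial\Sigma\times C_\varepsilon\times\R$ onto an open subset of
$\partial\Sigma\times\C^*$. In these coordinates put
\[
W=\tau(z,w)\chi(s)\,\partial/\partial s,
\]
where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,\max\tau]$. Extend $W$ by
zero to $\partial\Sigma\times\C^*$, and then to $X\times\C^*$ using a collar
and a cutoff in $z$. We obtain vector fields $W_z$ on $\C^*$ that are $C^1$
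and compactly supported in $(z,w)$. Let $\Phi_z^s$ be their flows. The
diffeomorphism $\Phi_z=\Phi_z^1$ preserves orientation, and for
$z\in\partial\Sigma$ it sends $w\in C_\varepsilon$ to
$P_z^{\tau(z,w)}(w)\in\gamma_z$. It has the stated form with
\[
\varphi(z,w)=\int_0^1\frac{W_z(\Phi_z^s(w))}{\Phi_z^s(w)}\,ds. \qedhere
\]
\end{proof}

\subsection*{Moving the zeros}
Thicken the arcs $c_j$ to disjoint bands $Q_j\cong[0,1]^2$, with smooth
positively oriented coordinates $(x,y)$ in which $c_j=\{y=\frac12\}$ and
$Q_j\cap\partial\Sigma=\{x=0\}\cup\{x=1\}$. Fix a smooth function $\sigma$
on $\R$ with $\sigma=0$ on $(-\infty,0]$, $\sigma=1$ on $[1,\infty)$,
$\sigma'>0$ on $(0,1)$, and $\sigma(\frac12)=\frac12$. Put
\[
\eta_j=-2\pi\sigma'(y)\,dy\quad\text{on }Q_j,
\qquad \eta_j=0\quad\text{elsewhere}.
\]
These are smooth closed real forms. Since $X$ is a disc with the bands $Q_j$
attached, $H_1(\Sigma)$ has a basis of $N$ loops, the $j$-th of which
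crosses $c_j$ once and misses the other bands. Hence the classes of
$\eta_1,\dots,\eta_N$ form a basis of $H^1(\Sigma,\R)$. For $t\in\R^N$ write
$t\cdot\eta=\sum_j t_j\eta_j$.

\begin{lemma}\label{vortex}
For $t\in\R^N$ there are a set $Z_t\subset\bigcup_jc_j$, with at most one
point on each arc, and a smooth map $\psi_t:X\setminus Z_t\to C_1$ into the
unit circle, such that:
\begin{enumerate}
\item[(a)] $\psi_t$ has winding number $1$ around each point of
$Z_t\cap\Sigma$;
\item[(b)] if $t_n\to t$ in $\R^N$, then $\psi_{t_n}\to\psi_t$ pointwise on
$X\setminus Z_t$;
\item[(c)] $d\psi_t/\psi_t=i\,t\cdot\eta+\xi_t$ on $X\setminus Z_t$, where
$t\mapsto\xi_t$ is a bounded continuous map from $\R^N$ to $L^p$ for each
$1<p<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le s\le1$ and $(x,y)\in\R^2$ let
\[
E_s(x,y)=1-\sigma(2s-x)+\sigma(2s-x)\,e^{-2\pi i\sigma(y)} .
\]
This convex combination of two unit complex numbers equals $1$ for
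$y\notin(0,1)$. It vanishes only at $(2s-\frac12,\frac12)$. There
$\partial_xE_s=2\sigma'(\frac12)$ and
$\partial_yE_s=\pi i\,\sigma'(\frac12)$, so the zero is nondegenerate and
has winding number $1$.

Put $\psi_{j,s}=E_s/|E_s|$ on $Q_j$ and $\psi_{j,s}=1$ elsewhere. Then
$\psi_{j,0}=1$, while $\psi_{j,1}$ is smooth on $X$ with
$d\psi_{j,1}/\psi_{j,1}=i\eta_j$. We may therefore define, consistently,
\[
\psi_{j,s+n}=\psi_{j,s}\,(\psi_{j,1})^n\quad(0\le s\le1,\ n\in\Z),
\qquad
\psi_t=\prod_{j=1}^N\psi_{j,t_j}.
\]
(If $N=0$, then $\psi_t=1$.) Let $Z_t$ be the set where some factor is
undefined. Properties (a) and (b) follow from the formulas.

The form $\xi_t=d\psi_t/\psi_t-i\,t\cdot\eta$ is $\Z^N$-periodic in $t$, so
for (c) it suffices to prove continuity on $[0,1]^N$. On $Q_j$, the form
$d\psi_{j,s}/\psi_{j,s}$ is the translate by $(2s,0)$ of the fixed form
$i\,d\arg E_0$. The latter is $O(1/r)$ at distance $r$ from its one singular
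point, so it lies in $L^p_{\rm loc}(\R^2)$ for $p<2$. Translation is
continuous in $L^p_{\rm loc}$, and (c) follows.
\end{proof}

\subsection*{The linear problem}
Define the real Banach space
\[
\B^p=\R^N\times\Bigl\{v\in W^{1,p}(\Sigma,\C):\
\Re v\in W_0^{1,p},\ \int_\Sigma\Im v=0\Bigr\}.
\]
Let $L^p_{0,1}$ be the space of $(0,1)$-forms of class $L^p$. For
$(t,v)\in\B^p$, a complex function $\mu\in L^\infty(\Sigma)$ and a complex
$1$-form $\omega$, put
\[
D(t,v)=dv+i\,t\cdot\eta,
\qquad
L_\mu\omega=\omega^{0,1}-\mu\,\overline{\omega^{1,0}} .
\]

\begin{lemma}\label{linear}
For each $0\le\kappa<1$ there is $0<\delta\le\frac12$ with the following
property. If $|p-2|\le\delta$ and $\|\mu\|_\infty\le\kappa$, then
$L_\mu D:\B^p\to L^p_{0,1}$ is a real-linear isomorphism, and the norm of
its inverse is bounded independently of $\mu$.
\end{lemma}

\begin{proof}
Let $1<p<\infty$. By de Rham's theorem, each closed real $1$-form
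$\beta\in L^p$ is uniquely $db+t\cdot\eta$ with $t\in\R^N$ and
$b\in W^{1,p}$ of mean zero. So $D$ maps $\B^p$ bijectively onto the space
of forms $\omega=da+i\beta$ with $a$ and $\beta$ as in (H). Since
$\omega^{0,1}=\frac12(\omega-i{*\omega})$ and
$\omega^{1,0}=\frac12(\omega+i{*\omega})$, we have
\[
2\Re\omega^{0,1}=da+{*\beta},
\qquad
2\Re\overline{\omega^{1,0}}=da-{*\beta}.
\]
The map $2\Re$ identifies $(0,1)$-forms with real $1$-forms, and it
multiplies pointwise norms by a constant. Thus (H) says that $L_0D$ is an
isomorphism. Moreover,
\[
L_\mu D=(I-\mu S)\,L_0D,
\]
where $S:\omega^{0,1}\mapsto\overline{\omega^{1,0}}$ corresponds to the
reflection $da+{*\beta}\mapsto da-{*\beta}$.

By (H), $S$ is bounded on every $L^p$, and its definitions for different $p$
agree. It is an isometry of $L^2$: since $a\in W_0^{1,2}$ and $\beta$ is
closed, $\int_\Sigma da\wedge\beta=0$, that is, $da\perp{*\beta}$. The
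Riesz--Thorin theorem, applied to the complexified reflection, gives
$\limsup_{p\to2}\|S\|_p\le1$. Hence $\kappa\|S\|_p<1$ for $p$ near $2$. The
Neumann series then inverts $I-\mu S$, with norm at most
$(1-\kappa\|S\|_p)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the equation}
Take $\varepsilon$ and $\varphi$ from Lemma~\ref{straight}. After rescaling
the $w$-plane we may assume $\varepsilon=1$. Since $\Phi_z$ has positive
Jacobian, $|w\varphi_{\bar w}|<|1+w\varphi_w|$. So the function $\mu$ and
the $(0,1)$-form $\lambda$ given by
\[
\mu(z,w)=-\frac{\bar w\,\varphi_{\bar w}}{1+w\varphi_w},
\qquad
\lambda(z,w)=-\frac{\dbar_z\varphi}{1+w\varphi_w}
\]
are continuous and compactly supported on $X\times\C^*$, and
$\kappa=\max|\mu|<1$. Take $\delta$ from Lemma~\ref{linear} and fix
\[
p=2-\delta,\qquad q=2+\delta .
\]
For a measurable function $u$ with values in $\C^*$, write
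$\mu[u](z)=\mu(z,u(z))$ and $\lambda[u](z)=\lambda(z,u(z))$.

The function $(z,U)\mapsto\varphi(z,e^U)$ is $C^1$ on $X\times\C$ with
bounded derivatives. So if $U$ is a $W^{1,p}_{\rm loc}$ function on an open
subset of $\Sigma$ and $u=e^U$, then $F=U+\varphi(z,u)$ is in
$W^{1,p}_{\rm loc}$, and the chain rule gives
\begin{equation}\label{chain}
\dbar F=\bigl(1+u\,\varphi_w(z,u)\bigr)\bigl(L_{\mu[u]}\,dU-\lambda[u]\bigr),
\qquad |dF|\le M(1+|dU|).
\end{equation}
Here the constant $M$ depends only on $\varphi$. Note that $e^F=\Phi_z(u)$.

\subsection*{Step 2: the fixed point}
Let $Y=\R^N\times L^p(\Sigma,\C)$. Given $(t,v)\in Y$, put $u=\psi_te^v$.
This function is defined almost everywhere and takes values in $\C^*$. By
Lemma~\ref{linear} there is a unique $K=K(t,v)\in\B^p$ with
\begin{equation}\label{defK}
L_{\mu[u]}(DK+\xi_t)=\lambda[u].
\end{equation}
The forms $\xi_t$ and $\lambda[u]$ are bounded in $L^p$ independently of
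$(t,v)$. So $K(Y)$ is bounded in $\B^p$, and by Rellich's theorem it is
relatively compact in $Y$.

To see that $K$ is continuous, let $(t_n,v_n)\to(t,v)$ in $Y$, and put
$u_n=\psi_{t_n}e^{v_n}$ and $K_n=K(t_n,v_n)$. Subtracting the equations
\eqref{defK} gives
\begin{align*}
L_{\mu[u_n]}D(K_n-K)={}&\lambda[u_n]-\lambda[u]
 -L_{\mu[u_n]}(\xi_{t_n}-\xi_t)\\
&+(\mu[u_n]-\mu[u])\,\overline{(DK+\xi_t)^{1,0}} .
\end{align*}
By Lemma~\ref{vortex}(b), every subsequence has a further subsequence along
which $u_n\to u$ almost everywhere. Along it the right side tends to $0$ in
$L^p$, by dominated convergence and Lemma~\ref{vortex}(c). The uniform bound
in Lemma~\ref{linear} now shows that $K_n\to K$ in $\B^p$.

By (S), $K$ has a fixed point $(t,v)$, which lies in $\B^p$. Fix it, and put
\[
u=\psi_te^v,\qquad
\omega=D(t,v)+\xi_t=dv+\frac{d\psi_t}{\psi_t}\in L^p .
\]
Then \eqref{defK} reads
\begin{equation}\label{eq}
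L_{\mu[u]}\,\omega=\lambda[u].
\end{equation}
We show that the required function is
\[
f=\Phi_z(u)=\psi_t\,e^{h},\qquad\text{where } h=v+\varphi(z,u).
\]

\subsection*{Step 3: the interior}
On a disc in $\Sigma\setminus Z_t$ choose a smooth branch of $\log\psi_t$
and put $U=v+\log\psi_t$. Then $e^U=u$ and $dU=\omega$. By \eqref{chain},
\eqref{eq} and Weyl's lemma, $F=h+\log\psi_t$ is holomorphic. Thus, after a
change on a null set, $h$ is smooth on $\Sigma\setminus Z_t$, and $f$ is
holomorphic and has no zeros there.

By \eqref{chain}, $|df/f|\le M(1+|\omega|)$ is integrable. An integrable
holomorphic function on a punctured disc has at most a simple pole. So $df/f$
has at most a simple pole at each point of $Z_t\cap\Sigma$. Its residue is
the winding number of $f=\psi_te^h$ around that point. Since $h$ is
single-valued, this number is $1$ by Lemma~\ref{vortex}(a). Hence $f$
extends holomorphically to $\Sigma$, with a simple zero at each point of
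$Z_t\cap\Sigma$ and no other zeros.

\subsection*{Step 4: the boundary}
Let $z_0\in\partial\Sigma$; we allow $z_0\in Z_t$. Choose an open coordinate
half-disc $G\subset\Sigma\setminus Z_t$ centred at $z_0$. A branch of
$\log\psi_t$ on $G$ is purely imaginary and has differential in $L^p$.
Therefore $U=v+\log\psi_t$ belongs to $W^{1,p}(G)$, and $\Re U=\Re v$. Since
$p\ge\frac32$, Sobolev's embedding gives $U\in L^6(G)\subset L^q(G)$.

Let $\chi$ be a smooth real cutoff that equals $1$ near $z_0$ and vanishes
near the semicircle bounding $G$, and extend $\chi U$ by zero to $\Sigma$.
Then $(0,\chi U-ic)\in\B^p$ for some real constant $c$. By \eqref{eq},
\[
L_{\mu[u]}D(0,\chi U-ic)=\chi\,\lambda[u]+L_{\mu[u]}(U\,d\chi)\in L^q_{0,1}.
\]
By Lemma~\ref{linear}, the operator $L_{\mu[u]}D$ maps $\B^q$ onto
$L^q_{0,1}$ and is injective on $\B^p\supset\B^q$. Hence
$(0,\chi U-ic)\in\B^q$.

As $q>2$, it follows that $U$ is continuous up to the boundary near $z_0$,
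with $\Re U=0$ on $\partial\Sigma$. So $f=\Phi_z(e^U)$ is continuous up to
the boundary near $z_0$, and
\[
f(z_0)\in\Phi_{z_0}(C_1)\subset\gamma_{z_0}.
\]
This proves that $f\in C(X)$ and that (i) holds. In particular $f$ has no
zeros on $\partial\Sigma$, so Step~3 gives (ii).

Finally, suppose that $\rho$ is $C^{k+1}$ with $k\ge1$. In a boundary chart,
the map $z\mapsto(z,f(z))$ sends the diameter into the $C^{k+1}$ surface
$\{\Im z=0,\ \rho(z,w)=0\}$. This surface is totally real because
$\rho_{\bar w}\ne0$ on it. So (iii) follows from (R). \qed

\begin{thebibliography}{99}

\bibitem{BE} H. Begehr and M. A. Efendiev, \emph{On the asymptotics of
meromorphic solutions for nonlinear Riemann--Hilbert problems}, Math. Proc.
Cambridge Philos. Soc. \textbf{127} (1999), 159--172.

\bibitem{C} M. \v{C}erne, \emph{Nonlinear Riemann--Hilbert problem for
bordered Riemann surfaces}, Amer. J. Math. \textbf{126} (2004), 65--87;
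arXiv:math/0209320.

\bibitem{CF} M. \v{C}erne and M. Flores, \emph{Generalized Ahlfors
functions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 671--686.

\bibitem{Ch} E. M. Chirka, \emph{Regularity of the boundaries of analytic
sets}, Mat. Sb. \textbf{117(159)} (1982), 291--336; English transl., Math.
USSR-Sb. \textbf{45} (1983), 291--335.

\bibitem{CST} B. Coupet, A. Sukhov and A. Tumanov, \emph{Proper
$J$-holomorphic discs in Stein domains of dimension $2$}, Amer. J. Math.
\textbf{131} (2009), 653--674; arXiv:0704.0124.

\bibitem{EW} M. A. Efendiev and W. L. Wendland, \emph{Nonlinear
Riemann--Hilbert problems for generalized analytic functions}, Funct.
Approx. Comment. Math. \textbf{40} (2009), 185--208.

\bibitem{F} F. Forstneri\v{c}, \emph{Polynomial hulls of sets fibered over
the circle}, Indiana Univ. Math. J. \textbf{37} (1988), 869--889.

\bibitem{G} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

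\bibitem{ISS} T. Iwaniec, C. Scott and B. Stroffolini, \emph{Nonlinear Hodge
theory on manifolds with boundary}, Ann. Mat. Pura Appl. (4) \textbf{177}
(1999), 37--115.

\bibitem{Sch} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving
Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Sn} A. I. \v{S}nirelman, \emph{The degree of a quasi-ruled mapping
and a nonlinear Hilbert problem}, Mat. Sb. \textbf{89(131)} (1972),
366--389.

\bibitem{ST} A. Sukhov and A. Tumanov, \emph{Gromov's non-squeezing theorem
and Beltrami type equation}, arXiv:1306.5489.

\bibitem{V} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon
Press, 1962.

\bibitem{W} E. Wegert, \emph{Nonlinear Boundary Value Problems for
Holomorphic Functions and Singular Integral Equations}, Akademie Verlag,
1992.

\end{thebibliography}

\end{document}
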